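\documentclass{amsart}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\Alt{\mathrm{Alt}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Mat{\mathrm{Mat}}
\def\I{\mathrm{Id}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Zarhin's theorem on hyperelliptic jacobians]
{A short proof of Zarhin's theorem on hyperelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Zarhin
\cite{Z1}. If a polynomial $f$ of degree $n\ge 5$ over a field of
characteristic $\ne 2$ has Galois group $\Sn$ or $\An$, then the
jacobian $J$ of the curve $y^2=f(x)$ either has geometric endomorphism
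ring $\Z$ or is supersingular, the latter being possible only in positive
characteristic.

Explicit hyperelliptic jacobians with endomorphism ring $\Z$ had been
found earlier by Mori \cite{Mori}; see \cite[\S 1]{Z1} for the history.
Zarhin obtained his criterion from a property of the group $V$ of
$2$-torsion points of $J$: the only subalgebras $R$ of $\End_{\F_2}(V)$
normalized by the alternating group are $\F_2$ and $\End_{\F_2}(V)$.
This property is the substance of the theorem. To prove it he first shows
that $V$ is absolutely simple for the group. Then, in the manner of
Clifford, he shows that $V$ is a semisimple and isotypic $R$-module, and
that $R$ and its centralizer are matrix algebras over $\F_2$. The group
acts on both by inner automorphisms, and its simplicity and an estimate
of its order force one of the two actions to be trivial.

Zarhin later called modules with this property {\sl very simple} and
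developed the argument into general criteria (\cite[\S 7]{Z2},
\cite[\S 4]{Z3}, \cite{Z5}). A variant rests on lower bounds for the
degrees of projective representations \cite{Z4}. All the proofs known to
me pass through the exclusion of induced modules and of tensor
decompositions. For results with smaller Galois groups see also Goodman
\cite{Goodman}.

The proof below rests instead on one observation (Lemma \ref{block}):
{\sl a subspace of $V$ whose distinct translates meet only in $0$ is
either $V$ or has dimension at most $1$.} It follows from the pigeonhole
principle, a $3$-cycle and a double transposition. A minimal
$R$-submodule is such a subspace, so $R$ either has a common eigenvector
or acts irreducibly, and each case is settled in a few lines. We do not
need to prove beforehand that $V$ is simple for the group or semisimple
for $R$. Tensor decompositions, the Skolem--Noether theorem, the
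simplicity of $\An$ and bounds for orders or degrees do not occur, and no
value of $n$ is treated separately.

What is new here, as far as I know, is Lemma \ref{block} and its use.
Sections \ref{proofmain} and \ref{points} are a condensed form of
Zarhin's reduction, included to make the proof complete. Two devices in
Section \ref{rep} are also his: summing over an orbit (compare the proof
of \cite[Lemma 7.4]{Z2}), and letting a perfect group act on a finite
field \cite[\S 5]{Z1}. Adding a vector to one of its translates to get a
$2$-element set is the usual way to prove that $V$ is simple (compare
\cite[Lemma 5.2]{Z1}).

\section{Main result}

Let $K$ be a field with $\fchar(K)\ne 2$, let $K_a$ be an algebraic
closure of $K$, and put $\Gal(K)=\Aut(K_a/K)$. For an abelian variety $X$
we denote by $\End(X)$ its ring of $K_a$-endomorphisms and put
$\End^0(X)=\End(X)\otimes\Q$. We call $X$ {\sl supersingular} if it is
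isogenous over $K_a$ to a power of a supersingular elliptic curve.
Subalgebras always contain the identity $\I$.

\begin{thm}[Zarhin {\cite[Theorem 2.1]{Z1}}]
\label{main}
Let $f\in K[x]$ be irreducible of degree $n\ge 5$, with Galois group
$\Sn$ or $\An$, and let $J$ be the jacobian of the hyperelliptic curve
$C\colon y^2=f(x)$. If $\End(J)\ne\Z$, then $\fchar(K)>0$ and $J$ is
supersingular.
\end{thm}

\begin{rem}
By further arguments, which are not our subject, Zarhin later ruled out
the supersingular case when $\fchar(K)\ne 3$; see \cite{Z6} and
\cite[Theorem 1.1]{Z7}.
\end{rem}

Put $g=\dim J=\lfloor (n-1)/2\rfloor$, and let $J_2$ be the kernel of
multiplication by $2$ in $J(K_a)$. It is an $\F_2$-vector space of
dimension $2g$ on which $\Gal(K)$ acts. Theorem \ref{main} is a
consequence of the next statement, which for odd $n$ is
\cite[Theorem 2.4]{Z1}.

\begin{thm}
\label{main2}
Under the hypotheses of Theorem \ref{main}, the only subalgebras of
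$\End_{\F_2}(J_2)$ normalized by $\Gal(K)$ are $\F_2\cdot\I$ and
$\End_{\F_2}(J_2)$.
\end{thm}

Section \ref{proofmain} derives Theorem \ref{main} from Theorem
\ref{main2}. Section \ref{points} reduces Theorem \ref{main2} to a
statement about permutations, which is proved in Section \ref{rep}.

\section{Proof of main result}
\label{proofmain}

We use the following standard facts about abelian varieties over $K_a$
\cite[\S\S 19, 21, 22]{MumfordAV}.

\begin{enumerate}
\item[(a)] $\End(X)$ is a free abelian group of finite rank, and an
endomorphism that kills all points of order $2$ lies in $2\,\End(X)$.
\item[(b)] (Poincar\'e) $X$ is isogenous to a product $\prod Y_i^{r_i}$
with the $Y_i$ simple and pairwise non-isogenous, and
$\End^0(X)\cong\prod\Mat_{r_i}(\End^0(Y_i))$.
\item[(c)] (Albert) If $Y$ is simple and $\End^0(Y)$ has center $\Q$,
then $\End^0(Y)$ is $\Q$ or a quaternion algebra over $\Q$.
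\item[(d)] If $Y$ is an elliptic curve and $\dim_{\Q}\End^0(Y)=4$, then
$\fchar(K)>0$ and $Y$ is supersingular.
\end{enumerate}

By (a), $R=\End(J)/2\,\End(J)$ is a subalgebra of $\End_{\F_2}(J_2)$
whose dimension is the rank of $\End(J)$. It is normalized by $\Gal(K)$,
because $J$ is defined over $K$. Suppose that $\End(J)\ne\Z$. Then
$\dim R>1$, so $R=\End_{\F_2}(J_2)$ by Theorem \ref{main2}.

Let $Z$ be the center of $\End(J)$. If $2u$ is central then so is $u$.
Hence $Z/2Z$ embeds in the center $\F_2$ of $R$, and $\End^0(J)$ has
center $\Q$. By (b), $J$ is isogenous to $Y^r$ with $Y$ simple, and by
(c),
$$4g^2=\dim_{\Q}\End^0(J)=r^2\dim_{\Q}\End^0(Y)\le 4r^2\le 4g^2 .$$
Thus $r=g$ and $\dim_{\Q}\End^0(Y)=4$. So $Y$ is an elliptic curve, and
(d) gives Theorem~\ref{main}. \qed

\section{Points of order $2$}
\label{points}

For a finite set $B$, let $Q_B$ be the $\F_2$-vector space of subsets of
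$B$ of even cardinality, the sum being the symmetric difference. The
group $\Alt(B)$ of even permutations of $B$ acts linearly on $Q_B$.

The Galois group of $f$ has order at least $n!/2>(n-1)!$. So $f$ has $n$
distinct roots, and every even permutation of them is induced by
$\Gal(K)$. The double cover $x\colon C\to\P^1$ has $2g+2$ ramification
points, which lie over the roots of $f$ and, for odd $n$, over $\infty$.
Let $P_0$ be the point over $\infty$ if $n$ is odd, and any ramification
point if $n$ is even. Let $B$ be the set of the other $2g+1\ge 5$
ramification points.

We recall the classical isomorphism \cite[Ch.~IIIa, \S 2]{Mumford}
$$Q_B\cong J_2,\qquad T\mapsto\text{the class of }\sum_{P\in T}(P-P_0).$$
To check it, choose a coordinate $t$ on $\P^1$ over $K_a$ whose pole lies
under $P_0$. For $P\in B$ the function $t-t(P)$ has divisor $2P-2P_0$, so
the map is a homomorphism to $J_2$. If a non-empty $T$ were in the
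kernel, then $K_a(C)$ would be generated over $K_a(t)$ by a square root
of $\prod_{P\in T}(t-t(P))$. The cover would then be unramified at the
points of the non-empty set $B\setminus T$, which is false. So the map is
injective, and both groups have order $2^{2g}$.

Each $s\in\Alt(B)$ is induced by an element of $\Gal(K)$ that fixes
$P_0$, and this element acts on $J_2\cong Q_B$ as $s$. Therefore Theorem
\ref{main2} is contained in the following statement.

\begin{thm}
\label{group}
Let $B$ be a finite set with $\#B$ odd and $\#B\ge 5$. If a subalgebra
$R$ of $\End_{\F_2}(Q_B)$ is normalized by $\Alt(B)$, then
$R=\F_2\cdot\I$ or $R=\End_{\F_2}(Q_B)$.
\end{thm}

\section{Representation theory}
\label{rep}

Let $B$ be as in Theorem \ref{group} and put $A=\Alt(B)$. We identify a
subset of $B$ with its characteristic function $B\to\F_2$. As $\#B$ is
odd, the only constant function in $Q_B$ is $0$.

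Call a subspace $W\subset Q_B$ a {\sl block} if for each $s\in A$ either
$sW=W$ or $sW\cap W=0$. An element of $A$ that fixes a non-zero vector of
a block must preserve that block.

\begin{lem}
\label{block}
The only block of dimension at least $2$ is $Q_B$.
\end{lem}

\begin{proof}
Let $a,b$ be linearly independent vectors of a block $W$. The map
$(a,b)\colon B\to\F_2^2$ is not injective, since $\#B\ge 5$. So there are
$i\ne j$ in $B$ with $a(i)=a(j)$ and $b(i)=b(j)$. Since $a$ is not
constant, there is $k\in B$ with $a(k)\ne a(i)$. After replacing $b$ by
$a+b$ if necessary, we have
$$a(i)=a(j)\ne a(k),\qquad b(i)=b(j)=b(k).$$
The $3$-cycle $s=(i\,j\,k)$ fixes $b$, so it preserves $W$. Hence $W$
contains $a+sa=\{i,k\}$, and also its images $\{i,j\}$ and $\{j,k\}$
under $s$ and $s^2$.

Let $l\in B\setminus\{i,j,k\}$. The permutation $(i\,j)(k\,l)$ fixes the
vector $\{i,j\}$, so it preserves $W$; and it sends $\{j,k\}$ to
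$\{i,l\}$. Thus $W$ contains every $2$-element set that contains $i$.
These sets span $Q_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Let $W$ be a minimal non-zero $R$-submodule of $Q_B$. Since $A$
normalizes $R$, each $sW$ with $s\in A$ is again a minimal non-zero
$R$-submodule, so $W$ is a block. By Lemma \ref{block}, either
$\dim W=1$ or $W=Q_B$.

\smallskip
{\bf Case 1}: $W=\{0,w\}$. Consider the common eigenspaces
$$E_\chi=\{v\in Q_B\mid uv=\chi(u)v\ \text{ for all } u\in R\},$$
where $\chi$ runs over the algebra homomorphisms $R\to\F_2$. Their sum is
direct and $A$ permutes them, so they are blocks. Each vector of the
orbit $Aw$ lies in one of them. The sum of the distinct vectors of this
orbit is $A$-invariant, hence constant, hence $0$. So two of these
vectors lie in the same $E_\chi$, and $\dim E_\chi\ge 2$. By Lemma
\ref{block}, $E_\chi=Q_B$, that is, $R=\F_2\cdot\I$.

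\smallskip
{\bf Case 2}: $W=Q_B$. By Schur's lemma $D=\End_R(Q_B)$ is a finite
division ring, hence a field by Wedderburn's theorem. The density theorem
for simple modules \cite[Ch.~XVII, \S 3]{Lang} gives $R=\End_D(Q_B)$, so
it remains to show that $D=\F_2$. The group $A$ acts on $D$ by
conjugation. This action is trivial, because $A$ is its own commutator
subgroup and $\Aut(D)$ is abelian. So $A$ acts $D$-linearly on $Q_B$, and
the vectors fixed by the stabilizer of a point $i\in B$ form a $D$-vector
space. This stabilizer is transitive on $B\setminus\{i\}$, so the space
has exactly two elements, $\emptyset$ and $B\setminus\{i\}$. Hence
$D=\F_2$.
\end{proof}

\begin{rem}
Lemma \ref{block} is special to the module $Q_B$. For instance, $\A_9$
has another $8$-dimensional module over $\F_2$, in which it permutes nine
$4$-dimensional subspaces that meet pairwise in $0$; see Gow \cite{Gow}.
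So the argument above does not replace the general criteria of
\cite{Z2,Z5} for other groups and modules.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Goodman} P. Goodman, {\em Restrictions on endomorphism rings of
jacobians and their minimal fields of definition}. arXiv:1901.05730.

\bibitem{Gow} R. Gow, {\em Partial orthogonal spreads over $\F_2$
invariant under the symmetric and alternating groups}. arXiv:1607.03371.

\bibitem{Lang} S. Lang, Algebra, revised third edition. Springer, New
York, 2002.

\bibitem{Mori} Sh. Mori, {\em The endomorphism rings of some abelian
varieties}, I, II. Japan. J. Math. {\bf 2} (1976), 109--130; {\bf 3}
(1977), 105--109.

\bibitem{MumfordAV} D. Mumford, Abelian varieties, second edition. Oxford
University Press, London, 1974.

\bibitem{Mumford} D. Mumford, Tata lectures on theta II. Progress in
Math. {\bf 43}, Birkh\"auser, Boston, 1984.

\bibitem{Z1} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex
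multiplication}. Math. Res. Lett. {\bf 7} (2000), 123--132;
arXiv:math/9909052.

\bibitem{Z2} Yu. G. Zarhin, {\em Hyperelliptic jacobians and modular
representations}. In: Moduli of abelian varieties, Progress in Math.
{\bf 195}, Birkh\"auser, Basel, 2001; arXiv:math/0003002.

\bibitem{Z3} Yu. G. Zarhin, {\em Cyclic covers of the projective line,
their jacobians and endomorphisms}. J. reine angew. Math. {\bf 544}
(2002), 91--110; arXiv:math/0008134.

\bibitem{Z4} Yu. G. Zarhin, {\em Very simple $2$-adic representations and
hyperelliptic jacobians}. Moscow Math. J. {\bf 2} (2002), 403--431;
arXiv:math/0109014.

\bibitem{Z5} Yu. G. Zarhin, {\em Very simple representations: variations
on a theme of Clifford}. In: Progress in Galois theory, Dev. Math.
{\bf 12}, Springer, New York, 2005; arXiv:math/0209083.

\bibitem{Z6} Yu. G. Zarhin, {\em Non-supersingular hyperelliptic
jacobians}. Bull. Soc. Math. France {\bf 132} (2004), 617--634;
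arXiv:math/0311137.

\bibitem{Z7} Yu. G. Zarhin, {\em Endomorphism algebras of abelian
varieties with special reference to superelliptic jacobians}.
arXiv:1706.00110.

\end{thebibliography}

\end{document}
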